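\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathscr B}
\newcommand{\cQ}{\mathcal Q}

\title[Stability of the heat-Fisher volume by a gradient expansion]
{Sharp Finite-Scale Stability of the Heat-Fisher Volume by a Gradient Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One observation of a diffusion at time $t$ is a noisy record of its starting
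point, and the Fisher information of that record assigns a volume to the
surface. Cho and Jang proved that a flat torus is a stable local maximizer of
this volume under area-preserving conformal perturbations with frequencies
$t|k|^2\le\theta<\tau_*$, and that the threshold $\tau_*\in(4,5)$ is sharp. We
give a short, self-contained proof. The Fisher volume element depends smoothly
and almost locally on the conformal factor, and for such densities the
cancellations needed in the nonlinear problem follow from the second variation
at constants. This shows that the volume deficit of $(1+f)g_0$ agrees with its
quadratic part up to $C\|f\|_\infty\|\Delta f\|_2^2$ and an exponentially small
winding term, with no condition on the frequencies. The threshold is located by
one monotone power series.
\end{abstract}

\maketitle

\section{Introduction}

On a torus, the flat metric is the distinguished member of its conformal class.
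Cho and Jang~\cite{CJ} showed that a diffusion can detect this, provided that
the competing metrics do not oscillate too quickly on the diffusion scale. We
ask how much must be known about the perturbed heat kernel to prove their
theorem. The answer is that one needs to compute only its first variation at
the flat metric. Everything else follows from size estimates and symmetry.

Let $\T=\R^2/\mathcal L$ carry the flat metric $g_0$, with area $A$ and systole
$\sigma$. Put $g_f=(1+f)g_0$, where $f$ is smooth, real and of mean zero. If
$p_t$ is the heat kernel of $\Delta_{g_f}$, the normalized Fisher tensor, its
volume and the volume deficit are
\[
 h_t(x)=2t\int_{\T}\frac{\nabla_xp_t\otimes\nabla_xp_t}{p_t}\,dA_{g_f}(y),\qquad
 V_t=\int_{\T}\sqrt{\det h_t}\,dx,\qquad
 E_t(g_f)=\frac9{t^2}(A-V_t).
\]
Write $N(f)=\|\Delta f\|_2^2$. The response function of \cite{CJ} is
\begin{equation}\label{eq:q}
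 q(\tau)=\frac{9\sB'(\tau)}{2\tau},\qquad
 \sB(\tau)=\int_0^1\!\!\int_0^1e^{-\tau(\alpha+\beta-2\alpha\beta)}
 (1+\tau\alpha\beta)^2\,d\alpha\,d\beta,
\end{equation}
and the associated quadratic form is
\[
 \cQ_t(f)=A\sum_{k\ne0}|k|^4q(t|k|^2)|\widehat f_k|^2,\qquad
 f=\sum_{k\in\mathcal L^\vee}\widehat f_ke^{ik\cdot x}.
\]
Our first result compares the deficit with this form.

\begin{thmA}[The nonlinear error at all frequencies]
There are absolute constants $\eps_0,c,C>0$ with the following property. On any
flat torus, if $\int f=0$, $\|f\|_\infty<\eps_0$ and $0<t\le c\sigma^2$, then
\[
 \bigl|E_t(g_f)-E_t(g_0)-\cQ_t(f)\bigr|\le C\bigl(\|f\|_\infty+\omega_t\bigr)N(f),
 \qquad
 \omega_t=\Bigl(1+\frac{A^4}{\sigma^4t^2}\Bigr)e^{-c\sigma^2/t}.
\]
\end{thmA}

\noindent Stability is therefore decided by the sign of $q$.

\begin{thmB}[Sharp finite-scale stability]
The function $q$ has exactly one positive zero $\tau_*$, and $4<\tau_*<5$. Let
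$A,\ell_0>0$ and $0<\theta<\tau_*$. Then $q(\theta)>0$, and there are
$\eps_*=\eps_*(\theta)>0$ and $t_*=t_*(A,\ell_0,\theta)>0$ such that
\[
 \tfrac12q(\theta)N(f)\le E_t(g_f)-E_t(g_0)\le\tfrac12N(f)
\]
for all flat tori of area $A$ and systole $\sigma\ge\ell_0$, all $0<t<t_*$, and
all $f$ and $\Lambda$ with
\[
 \int f=0,\qquad\|f\|_\infty\le\eps_*,\qquad
 \operatorname{supp}\widehat f\subset\{|k|\le\Lambda\},\qquad t\Lambda^2\le\theta.
\]
If $\theta\ge\tau_*$, no lower bound $c_*N(f)$ with $c_*>0$ holds on this class,
whatever the torus and the numbers $\eps_*,t_*>0$.
\end{thmB}

\noindent This is the main theorem of \cite{CJ} (Theorem~B there, restated as
Theorem~11.2), with the same constants in the two inequalities. It is stated
there under the stronger assumption that the Wiener norm $\sum_k|\widehat f_k|$
is small. The restatement also contains a version on the plane and bounds for
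radial variations. We recover these in Theorem~\ref{thm:plane} and
Corollary~\ref{cor:radial}.

The obstacle is low frequency. At $t=1$, a direct Taylor expansion in $f$ has a
cubic remainder of size $\int|f|^3$, which can be far larger than $N(f)$. One
must show that the terms with no derivatives and the terms with two derivatives
both cancel, to all orders in the amplitude. In \cite[Sections~3--9]{CJ} the
deficit is split into clock, score, moment and anisotropy terms, and each is
estimated separately, using a Levi expansion to second spatial order and exact
formulas for third and fourth moments. Our proof uses none of this analysis. It
has three ingredients.
\begin{enumerate}
\item \emph{Locality from the resolvent}: after a Laplace transform in time the
conformal factor becomes a potential. A geometric series then shows that the
Fisher volume element is smooth in $f$ and depends exponentially weakly on
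distant values of $f$ (Theorem~\ref{thm:kernel}). No derivative of $f$ enters.
\item \emph{A general gradient expansion}: the integral of a density with these
properties has the form $\int a(f)+b(f)|\nabla f|^2+\cdots$. The coefficient
$a$ is its value at constants, and $b$ is determined by its second variation at
constants. If both vanish, integration by parts gives the error
$C\|f\|_\infty N(f)$ (Theorem~\ref{thm:gradient}). For the Fisher deficit they
do vanish, because every constant factor is a dilation of $g_0$ and the flat
multiplier is $O(|k|^4)$.
\item \emph{A monotone series for the response}: $e^{\tau/2}q(\tau)$ has explicit
Taylor coefficients, and the arithmetic--geometric mean inequality shows that
it decreases (Proposition~\ref{prop:sign}). This replaces the closed form in
the hyperbolic sine integral used in \cite[Section~10]{CJ}.
\end{enumerate}

Several ideas are borrowed. From \cite{CJ} we take the lift to the plane, the
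use of nearly equal Gaussian exponents to differentiate the Fisher quotient,
and the use of the Gagliardo--Nirenberg inequality~\cite{Ni}. The formula
\eqref{eq:q} is also theirs. Our derivation of it shortens their argument, which
combines regression on the displacement with de Bruijn's identity~\cite{St}.
Heat kernel bounds for $b\Delta$ with bounded complex $b$ are due to
McIntosh--Nahmod~\cite{MN} and Duong--Ouhabaz~\cite{DO}, analytic dependence on
coefficients in divergence form appears in~\cite{AT}, and exponentially weighted
resolvents go back to Combes--Thomas~\cite{CT}. The principle that a
square-gradient coefficient can be read from the response of the homogeneous
system comes from density functional theory: see Hohenberg--Kohn~\cite{HK}, and
van Leeuwen~\cite{vL} for the formal expansion to all orders in the amplitude.
Rigorous results for functionals of that theory include \cite{LLS,Cs}. We prove
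every form of these ideas that we need.

The result remains perturbative, and we do not seek a useful value of $\eps_0$.
We do not reprove the other results of \cite{CJ}, such as the small-time
expansion in arbitrary genus, the mixed Hessian estimate and the selection of
the hexagonal lattice.

Section~\ref{sec:framework} introduces the local norm.
Sections~\ref{sec:kernel} and~\ref{sec:gradient} contain the nonlinear analysis,
Section~\ref{sec:response} treats the response, and Section~\ref{sec:compact}
passes to the torus and proves Theorems~A and~B.

\section{Periodic geometry and the local norm}\label{sec:framework}

\subsection{Notation and conventions}
The letters $c,C$ denote positive absolute constants, which may change from line
to line. Norms of periodic functions are taken over one period cell with
Lebesgue measure, so that $\|D^2f\|_2^2=N(f)$.

\emph{Coefficients.} Let $\mathcal X$ be the space of real smooth functions on
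$\R^2$ whose derivatives of all orders are bounded. They need not be periodic.
Put
\[
 \mathcal U=\{u\in\mathcal X:\|u\|_\infty<\eps_0\},\qquad
 \|v\|_*=\sup_{y\in\R^2}e^{-|y|}|v(y)|,
\]
where $\eps_0$ is fixed in Section~\ref{sec:kernel}. A function on $\mathcal U$
is called $C^m$ if it is $C^m$ on every finite-dimensional affine slice. Its
$m$th derivative in the directions $v_1,\dots,v_m\in\mathcal X$ is written
$D^m(\cdot)[v_1,\dots,v_m]$.

\emph{Kernels.} Let $\varphi_t(w)=(4\pi t)^{-1}e^{-|w|^2/4t}$. For $\rho=1+u$,
let $p_t^u(x,y)$ be the symmetric heat kernel of the metric $\rho g_0$ on the
plane. Then $r_t^u(x,y)=p_t^u(x,y)\rho(y)$ is the Lebesgue transition density of
$\rho^{-1}\Delta$. For periodic $f$ of mean zero, the plane versions of the
Fisher tensor and the deficit are
\[
 h_t^f(x)=2t\int_{\R^2}\frac{\nabla_xr_t^f\otimes\nabla_xr_t^f}{r_t^f}\,dy,\qquad
 E_t^\infty(f)=\frac9{t^2}\Bigl(A-\int_{\T}\sqrt{\det h_t^f}\,dx\Bigr).
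\]
The first formula defines $h_t^u$ for every $u\in\mathcal U$. The torus tensor
$h_t$ is obtained by replacing $r_t^f(x,y)$ with
$\sum_{\ell\in\mathcal L}r_t^f(x,y+\ell)$ and integrating over one cell.

\emph{Scaling.} The dilation $x\mapsto x/\sqrt t$ turns time $t$ into time $1$.
It multiplies each of $E_t$, $E_t^\infty$, $\cQ_t$ and $N$ by $t$, and it
preserves $\|f\|_\infty$, $\sigma^2/t$ and $\omega_t$. It is therefore enough to
prove our estimates at $t=1$, with constants independent of the lattice.

\subsection{Taylor remainders in the local norm}
For a smooth real periodic $f$ and a point $x$, define functions of $y$ by
\begin{equation}\label{eq:pieces}
 f_x(y)=f(x+y),\qquad d_x=f_x-f(x),\qquad l_x(y)=y\cdot\nabla f(x),\qquad
 e_x=d_x-l_x.
\end{equation}

\begin{lemma}[Integrated local norms]\label{lem:local}
With $\eps=\|f\|_\infty$ and $N=N(f)$,
\[
 \int_{\T}\|e_x\|_*^2\,dx\le CN,\qquad
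 \int_{\T}\bigl(\|d_x\|_*^4+|\nabla f(x)|^4\bigr)dx\le C\eps^2N,\qquad
 \int_{\T}\|f_x\|_*^2\,dx\le C(\|f\|_2^2+N).
\]
\end{lemma}
\begin{proof}
Since $\int|\nabla f|^4=-\int f\operatorname{div}(|\nabla f|^2\nabla f)
\le3\eps\|\nabla f\|_4^2N^{1/2}$, we have $\|\nabla f\|_4^4\le9\eps^2N$. The
embeddings of $H^2$ and $W^{1,4}$ into $L^\infty$ on unit discs give
\[
 \|v\|_*^2\le C\int_{\R^2}e^{-2|y|}(|v|^2+|D^2v|^2)\,dy,\qquad
 \|v\|_*^4\le C\int_{\R^2}e^{-4|y|}(|v|^4+|\nabla v|^4)\,dy.
\]
Apply the first inequality to $e_x$ and $f_x$ and the second to $d_x$, and
integrate in $x$ first. The derivatives that occur are $D^2f(x+y)$ and
$\nabla f(x+y)$. For fixed $y$, the integral form of Taylor's formula gives
$\|e_x(y)\|_{L^2_x}\le|y|^2N^{1/2}$ and
$\|d_x(y)\|_{L^4_x}\le|y|\,\|\nabla f\|_4$. The three bounds follow.
\end{proof}

\section{Uniform kernels on a ball of bounded coefficients}\label{sec:kernel}

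Fix $\gamma=3/100$ and $\kappa_\pm=(1\pm\gamma)/4$. Four derivatives in the
coefficient suffice for Theorems~A and~B. We allow eight, at no extra cost, for
use in Corollary~\ref{cor:radial}.

\begin{theorem}[Local near-Gaussian bounds]\label{thm:kernel}
If $\eps_0$ is small enough, then for $u\in\mathcal U$, $0\le m\le8$ and
$j\in\{0,1\}$,
\begin{align}
 \bigl|D^m\nabla_x^jr_1^u(0,y)[v_1,\dots,v_m]\bigr|
 &\le Ce^{-\kappa_-|y|^2}\prod_{i=1}^m\|v_i\|_*,\label{eq:upper}\\
 r_1^u(0,y)&\ge ce^{-\kappa_+|y|^2}.\label{eq:lower}
\end{align}
The derivatives in \eqref{eq:upper} exist and are continuous.
\end{theorem}
\begin{proof}
\emph{Step 1: the conformal factor as a potential.}
Put $\delta=1/100$. For $a_0\ge9$ let $\Gamma$ be the contour $\zeta=a+ib$, with
$a=a_0+\delta|b|$ and $b\in\R$. On $\Gamma$ we have $|\zeta|\le Ca$. The curve
$\zeta^2$ surrounds $(-\infty,0]$, and $\Re\zeta^2\to-\infty$ at both ends. The
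operator $\rho^{-1}\Delta$ is self-adjoint and nonpositive on $L^2(\rho\,dx)$,
so $p_1^u$ is the Lebesgue kernel of
\[
 e^{\rho^{-1}\Delta}\rho^{-1}
 =\frac1{\pi i}\int_\Gamma e^{\zeta^2}(\zeta^2-\Delta+\zeta^2u)^{-1}\,\zeta\,d\zeta.
\]
The free resolvent $(\zeta^2-\Delta)^{-1}$ is convolution with the Bessel kernel
$G_\zeta(x)=\frac1{2\pi}\int_0^\infty e^{-\zeta|x|\cosh s}ds$. Hence
$|\nabla^jG_\zeta(x)|\le|\zeta|^j|(\nabla^jG_1)(ax)|$ for $j=0,1$. Both $G_1$
and $\nabla G_1$ are $O(e^{-|x|})$ at infinity, and their singularities at $0$
are of order $\log(1/|x|)$ and $1/|x|$. Thus, on $\Gamma$,
\begin{equation}\label{eq:green}
 \bigl\|e^{(1-\delta)a|x|}\nabla^jG_\zeta\bigr\|_{L^p(\R^2)}\le Ca^{j-2/p},
 \qquad (j,p)=(0,1),\ (0,3),\ (0,\tfrac32),\ (1,\tfrac32).
\end{equation}
In particular $\|\zeta^2G_\zeta\|_1\le C$. For small $\eps_0$ the Neumann series
therefore converges, and
\begin{equation}\label{eq:born}
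 \begin{gathered}
 p_1^u(x,y)=\varphi_1(y-x)+\sum_{n\ge1}T_n[u,\dots,u](x,y),\\
 T_n[u_1,\dots,u_n]=\frac1{\pi i}\int_\Gamma e^{\zeta^2}(-\zeta^2)^n\,
 G_\zeta u_1G_\zeta\cdots u_nG_\zeta\;\zeta\,d\zeta.
 \end{gathered}
\end{equation}
By Cauchy's theorem $T_n$ does not depend on $a_0$. The next step, applied to
translates of $u$, shows that this operator identity converges uniformly at the
level of kernels, together with the source gradient.

\emph{Step 2: one estimate for every term.}
Measure at most eight of the $u_i$ in $\|\cdot\|_*$ and the others in
$\|\cdot\|_\infty$, and let $\Pi$ be the product of these $n$ norms. The kernel
of $G_\zeta u_1\cdots u_nG_\zeta$ at $(0,y)$ is an integral over polygons
$0,y_1,\dots,y_n,y$. The length $\lambda$ of such a polygon is at least $|y|$
and at least each $|y_i|$. Since $(1-\delta)a\ge8$,
\[
 \prod_i|u_i(y_i)|\le\Pi e^{8\lambda}
 \le\Pi\,e^{(1-\delta)a\lambda}\,e^{(8-(1-\delta)a)|y|}.
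\]
Distribute $e^{(1-\delta)a\lambda}$ over the $n+1$ edges. Apply Young's
inequality with the first edge in $L^{3/2}$, the last in $L^3$ and the others in
$L^1$. By \eqref{eq:green},
\[
 \bigl|\zeta^{2n}\nabla_x^j(G_\zeta u_1\cdots u_nG_\zeta)(0,y)\bigr|
 \le C^n\Pi\,a^je^{(8-(1-\delta)a)|y|}.
\]
Now choose $a_0=\mu+9$, where $\mu=(1-\delta)|y|/2$. Then
\[
 \Re\zeta^2-(1-\delta)a|y|=(9+\delta|b|)^2-b^2-\mu^2\le C-\tfrac12b^2-\mu^2,
\]
and integration in $b$ gives
\begin{equation}\label{eq:Tn}
 \bigl|\nabla_x^jT_n[u_1,\dots,u_n](0,y)\bigr|
 \le C^n\Pi\,(1+|y|)^2e^{8|y|-(1-\delta)^2|y|^2/4}.
\end{equation}
The $m$th derivative of $T_n[u,\dots,u]$ is a sum of at most $n^m$ such terms,
each with $\Pi\le\eps_0^{n-m}\prod\|v_i\|_*$, and it vanishes if $n<m$. So the
differentiated series converges uniformly once $C\eps_0\le\frac12$.
Differentiating the factor $\rho(y)$ in $r_1^u$ costs at most
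$|v_i(y)|\le e^{|y|}\|v_i\|_*$. Since $(1-\delta)^2>1-\gamma$, we obtain
\eqref{eq:upper}.

\emph{Step 3: a barrier.}
By \eqref{eq:born} and \eqref{eq:Tn}, $|p_1^u(0,y)-\varphi_1(y)|\le C\eps_0$.
Dilations preserve $\mathcal U$, so $|p_t^u(0,y)-\varphi_t(y)|\le C\eps_0/t$ for
all $t>0$. After decreasing $\eps_0$, we have $\eps_0\le\delta$ and
\[
 p_t^u(0,y)\ge c\qquad(|y|\le1,\ \delta\le t\le1).
\]
The nonnegative function $p_t^u(0,y)$ solves $\rho\,\partial_tp=\Delta_yp$, while
$\psi(s,y)=s^{-2}e^{-(1+\delta)|y|^2/4s}$ satisfies
\[
 \frac{(\rho\,\partial_s-\Delta)\psi}{\psi}
 =\frac{1+\delta-2\rho}s+\frac{(1+\delta)|y|^2}{4s^2}(\rho-1-\delta)\le0.
\]
On $\{|y|\ge1,\ 0<s\le1\}$ the function $\psi$ is bounded, and it tends to zero
uniformly as $s\to0$ or $|y|\to\infty$. The maximum principle gives
$p_t^u(0,y)\ge c\,\psi(t-\delta,y)$ for $|y|\ge1$ and $\delta<t\le1$. At $t=1$
this proves \eqref{eq:lower}, because $(1+\delta)/(1-\delta)<1+\gamma$.
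\end{proof}

Define the \emph{deficit density} by
\[
 \Phi(u)=1+u(0)-\sqrt{\det H(u)},\qquad H(u)=h_1^u(0).
\]
By translation invariance, for periodic $f$ of mean zero,
\begin{equation}\label{eq:density}
 E_1^\infty(f)=9\int_{\T}\Phi(f_x)\,dx.
\end{equation}

\begin{corollary}[Smoothness and locality of the density]\label{cor:density}
After a further decrease of $\eps_0$, the maps $H$ and $\Phi$ are $C^8$ on
$\mathcal U$, with $|H(u)-I|\le\frac14$ and
\[
 |D^mH(u)[v_1,\dots,v_m]|+|D^m\Phi(u)[v_1,\dots,v_m]|\le C\prod_i\|v_i\|_*
 \qquad(m\le8).
\]
Moreover $\Phi$ vanishes on constants, and $\Phi(u(-\,\cdot))=\Phi(u)$.
\end{corollary}
\begin{proof}
An $m$th derivative of $\nabla_xr\otimes\nabla_xr/r$ is a linear combination of
terms
\begin{equation}\label{eq:quotient}
 r^{1-n}U_1\cdots U_n,\qquad 2\le n\le m+2.
\end{equation}
Here each $U_i$ is a derivative of $r$ or of $\nabla_xr$, and each direction is
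used once. By Theorem~\ref{thm:kernel}, such a term is at most
$C\prod\|v_i\|_*$ times a Gaussian of exponent
$n\kappa_--(n-1)\kappa_+\ge(1-19\gamma)/4>0$. Dominated convergence gives the
assertions on the derivatives of $H$. Since $H(0)=I$, it follows that
$|H(u)-I|\le C\eps_0\le\frac14$, and the chain rule applies to $\Phi$. For a
constant $\nu$ the transition law is Gaussian with covariance $2I/(1+\nu)$, so
$H(\nu)=(1+\nu)I$. Finally, reflection in the origin changes the sign of both
source derivatives, and so preserves $H$.
\end{proof}

\section{A gradient expansion for local densities}\label{sec:gradient}

This section does not involve heat kernels. Let $\Psi:\mathcal U\to\R$ be $C^4$,
and write $\Psi_m(\nu)=D^m\Psi(\nu)$ for constants $|\nu|<\eps_0$. We call
$\Psi$ \emph{admissible}, with bound $K$, if the following hold.
\begin{enumerate}
\item[(D1)] $|D^m\Psi(u)[v_1,\dots,v_m]|\le K\prod_i\|v_i\|_*$ for
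$u\in\mathcal U$ and $1\le m\le4$.
\item[(D2)] $\Psi(u(-\,\cdot))=\Psi(u)$.
\item[(D3)] $\Psi(\nu)=0$ for every constant $\nu$.
\item[(D4)] $\Psi_2(\nu)[l,l]=\Psi_2(\nu)[1,l^2]$ for every constant $\nu$ and
every linear function $l$.
\end{enumerate}
To interpret (D4), note that by (D1) the forms $\Psi_m(\nu)$ extend to the
closure of $\mathcal X$ in $\|\cdot\|_*$. This closure contains all continuous
functions of polynomial growth. We also extend the forms complex-multilinearly.

Two consequences will be used. By (D1) and Taylor's formula, $\Psi_1(\nu)$ and
$\Psi_2(\nu)$ are $C^1$ in $\nu$ in operator norm, with
$\partial_\nu\Psi_m(\nu)=\Psi_{m+1}(\nu)[1,\dots]$. By (D2), $\Psi_m(\nu)$
vanishes when an odd number of its arguments are odd functions and the rest are
even. We call the latter fact \emph{parity}.

\begin{theorem}[Reduction to the second variation]\label{thm:gradient}
If $\Psi$ is admissible with bound $K$, then for every lattice and every
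periodic $f\in\mathcal U$,
\[
 \Bigl|\int_{\T}\Psi(f_x)\,dx-\frac12\int_{\T}\Psi_2(0)[f_x,f_x]\,dx\Bigr|
 \le CK\|f\|_\infty N(f).
\]
\end{theorem}
\begin{proof}
We may take $K=1$. Put $\eps=\|f\|_\infty$ and $N=N(f)$, and use the notation
\eqref{eq:pieces}. Unmarked integrals are over $x\in\T$.

\emph{Step 1: an integration by parts.}
Let $M_jv(y)=y_j\int_0^1v(sy)\,ds$ for $j=1,2$. These operators exchange even
and odd functions, and $\|M_jv\|_*\le\|v\|_*$. The fundamental theorem of
calculus gives
\[
 \sum_j\partial_{x_j}M_jd_x(y)
 =\int_0^1y\cdot\bigl(\nabla f(x+sy)-\nabla f(x)\bigr)ds=e_x(y).
\]
Hence, for any periodic $C^1$ family $L_x$ of linear functionals bounded for
$\|\cdot\|_*$,
\begin{equation}\label{eq:parts}
 \int L_x[e_x]=-\sum_j\int(\partial_{x_j}L_x)[M_jd_x].
\end{equation}

\emph{Step 2: expansion about the local value.}
Expand $\Psi(f_x)$ about the constant $\nu=f(x)$. By (D1) and (D3),
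\[
 \Psi(f_x)=\Psi_1(\nu)[d_x]+\tfrac12\Psi_2(\nu)[d_x,d_x]
 +\tfrac16\Psi_3(\nu)[d_x,d_x,d_x]+O(\|d_x\|_*^4).
\]
Parity gives $\Psi_3(\nu)[l_x,l_x,l_x]=0$, so the cubic term is at most
$C\|e_x\|_*(\|d_x\|_*^2+|\nabla f(x)|^2)$. By Lemma~\ref{lem:local} and
Cauchy--Schwarz, the last two terms have integral $O(\eps N)$.

Parity also gives $\Psi_1(\nu)[d_x]=\Psi_1(\nu)[e_x]$. Apply \eqref{eq:parts}
with $L_x=\Psi_1(f(x))$ to obtain
\begin{equation}\label{eq:variable}
 \int\Psi(f_x)=\int B_x(f(x))+O(\eps N),
\end{equation}
where
\[
 B_x(\nu)=\tfrac12\Psi_2(\nu)[d_x,d_x]
 -\sum_i\partial_if(x)\,\Psi_2(\nu)[1,M_id_x].
\]
The second variation has the same form with $\nu$ frozen at zero. Indeed
$\Psi_2(0)[1,1]=0$ by (D3) and $\Psi_2(0)[1,l_x]=0$ by parity, so
$\frac12\Psi_2(0)[f_x,f_x]=\frac12\Psi_2(0)[d_x,d_x]+f(x)\Psi_2(0)[1,e_x]$. Now
\eqref{eq:parts} with $L_x=f(x)\Psi_2(0)[1,\cdot\,]$ gives
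\begin{equation}\label{eq:frozen}
 \frac12\int\Psi_2(0)[f_x,f_x]=\int B_x(0).
\end{equation}

\emph{Step 3: freezing the coefficient.}
Insert $d_x=l_x+e_x$ into $B_x$. Since $\sum_i\partial_if(x)M_il_x=l_x^2/2$, the
terms without $e_x$ cancel by (D4). What remains is
\[
 B_x(\nu)=\tfrac12\Psi_2(\nu)[e_x,e_x]+\sum_i\partial_if(x)\,\lambda_i(\nu)[e_x],
 \qquad
 \lambda_i(\nu)[v]=\Psi_2(\nu)[y_i,v]-\Psi_2(\nu)[1,M_iv].
\]
When $\nu$ changes from $0$ to $f(x)$, the first term changes by at most
$C\eps\|e_x\|_*^2$, whose integral is $O(\eps N)$. The second changes by
$L_x[e_x]$, where
\[
 L_x=\sum_i\partial_if(x)\bigl(\lambda_i(f(x))-\lambda_i(0)\bigr),\qquad
 \|\partial_{x_j}L_x\|\le C\bigl(\eps|D^2f(x)|+|\nabla f(x)|^2\bigr).
\]
By parity each $\lambda_i(\nu)$ annihilates even functions, and therefore so
does $\partial_{x_j}L_x$. The function $M_jl_x$ is even, so $M_jd_x$ may be
replaced by $M_je_x$ in \eqref{eq:parts}. Lemma~\ref{lem:local} then gives
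\[
 \Bigl|\int L_x[e_x]\Bigr|
 \le C\int\bigl(\eps|D^2f|+|\nabla f|^2\bigr)\|e_x\|_*\le C\eps N.
\]
Thus \eqref{eq:variable} and \eqref{eq:frozen} differ by $O(\eps N)$.
\end{proof}

\section{The quadratic response and stability on the plane}\label{sec:response}

By Corollary~\ref{cor:density}, $\Phi$ satisfies (D1)--(D3). The remaining
condition (D4) will follow from the multiplier. Write $\chi_k(y)=e^{ik\cdot y}$.

\begin{proposition}[The multiplier of Cho and Jang]\label{prop:response}
For every $k\in\R^2\setminus\{0\}$,
\[
 \Phi_2(0)[\chi_k,\chi_{-k}]=|k|^2\sB'(|k|^2)=\tfrac29|k|^4q(|k|^2).
\]
\end{proposition}
\begin{proof}
Let $f=\cos(k\cdot x)$, $\rho=1+\eta f$ and $w=y-x$. A dot denotes
$\partial_\eta$ at $\eta=0$, and $\langle\cdot\rangle$ is the mean in $x$ over a
period. By Taylor's formula,
\begin{equation}\label{eq:onemode}
 \langle\Phi(\eta f_x)\rangle=\tfrac14\eta^2\Phi_2(0)[\chi_k,\chi_{-k}]+O(\eta^3).
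\end{equation}
We compute the left side in terms of $R=\dot r_t/\varphi_t(w)$.

\emph{Step 1: the first variation of the kernel.}
The generator has first variation $-f\Delta$. So $\dot r_t$ is the Duhamel
solution of $(\partial_t-\Delta_x)\dot r_t=-f(x)\Delta\varphi_t(w)$ with zero
initial value. Use the identity
$e^{s\Delta}(\chi_k\psi)(x)=e^{ik\cdot x-s|k|^2}(e^{s\Delta}\psi)(x+2isk)$
with $\psi=\Delta\varphi_{t-s}(\cdot-y)$, and put $s=t\alpha$ and $\tau=t|k|^2$.
This gives
\[
 \dot r_t(x,y)=-\Re\Bigl(e^{ik\cdot x}\,t\int_0^1e^{-\tau\alpha}
 (\Delta\varphi_t)(w-2it\alpha k)\,d\alpha\Bigr).
\]
For $a,b\in\mathbb C^2$, completing the square shows that
$\int\varphi_t(w-a)\varphi_t(w-b)\varphi_t(w)^{-1}dw=e^{a\cdot b/2t}$. Also
\[
 t^2\Delta_a\Delta_b\,e^{a\cdot b/2t}
 =\Bigl(1+\frac{a\cdot b}{2t}+\frac{(a\cdot a)(b\cdot b)}{16t^2}\Bigr)e^{a\cdot b/2t}.
\]
At $a=2it\alpha k$ and $b=-2it\beta k$ the right side is
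$(1+\tau\alpha\beta)^2e^{2\tau\alpha\beta}$. Averaging over the phase
$k\cdot x$ contributes a factor $\frac12$, so
\begin{equation}\label{eq:square}
 \Bigl\langle\int R^2\varphi_t\,dy\Bigr\rangle=\tfrac12\sB(t|k|^2).
\end{equation}

\emph{Step 2: the volume element to second order.}
Take $t=1$, and let $\E$ denote integration against $r_1(x,y)\,dy$. It\^o's
formula gives
\[
 \E w=0,\qquad \E[w\otimes w]=2mI,\qquad
 m=\int_0^1e^{s\rho^{-1}\Delta}(\rho^{-1})\,ds.
\]
Differentiating the first identity in $x$ gives
$\E[\nabla_x\log r_1\otimes w]=I$. Put
$\xi=\nabla_x\log(r_1/\varphi_1)=\nabla_x\log r_1-w/2$. Expanding the square,
we find
\[
 h_1^{\eta f}=(2-m)I+2\E[\xi\otimes\xi].
\]
At $\eta=0$ we have $m=1$, $\xi=0$ and $\dot\xi=\nabla_xR$. The bounds for
\eqref{eq:quotient} allow us to expand under the integral, so
\[
 \sqrt{\det h_1^{\eta f}}=2-m+\eta^2\int|\nabla_xR|^2\varphi_1\,dy+O(\eta^3).
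\]
The measure $\rho\,dx$ is invariant, so $\langle\rho m\rangle=1$. Hence
$\langle m\rangle=1-\eta^2\langle f\dot m\rangle+O(\eta^3)$, and
\begin{equation}\label{eq:second}
 \langle\Phi(\eta f_x)\rangle
 =-\eta^2\Bigl\langle f\dot m+\int|\nabla_xR|^2\varphi_1\,dy\Bigr\rangle+O(\eta^3).
\end{equation}

\emph{Step 3: an energy identity.}
The heat equations for $\dot r_t$ and $\varphi_t$ give
\[
 (\partial_t-\Delta_x)(R^2\varphi_t)=-2|\nabla_xR|^2\varphi_t-2f(x)R\,\Delta\varphi_t.
\]
All terms have Gaussian decay in $w$ by Step~1. Integrate in $y$ and average in
$x$; the term containing $\Delta_x$ disappears by periodicity. At $t=1$,
$\int R\,\Delta\varphi_1\,dy=\int(|w|^2/4-1)\dot r_1\,dy=\dot m$. Thus
\eqref{eq:square} gives
\[
 \tfrac12|k|^2\sB'(|k|^2)
 =-2\Bigl\langle f\dot m+\int|\nabla_xR|^2\varphi_1\,dy\Bigr\rangle.
\]
Comparison with \eqref{eq:onemode} and \eqref{eq:second} completes the proof.
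\end{proof}

\subsection{A monotone series for the response}

\begin{proposition}[Sign of the response]\label{prop:sign}
The function $q$ extends analytically to $0$, with $q(0)=\frac14$. The function
$e^{\tau/2}q(\tau)$ is strictly decreasing on $[0,\infty)$ and vanishes at a
point $\tau_*\in(4,5)$. In particular, $q$ decreases strictly from $\frac14$ to
$0$ on $[0,\tau_*]$ and is negative beyond $\tau_*$.
\end{proposition}
\begin{proof}
\emph{Step 1: the coefficients.}
In \eqref{eq:q} put $\tau=2z$, $a=1-2\alpha$ and $b=1-2\beta$. Let $\E$ denote
the mean over $(a,b)\in[-1,1]^2$. Terms that are odd under
$(a,b)\mapsto(-a,-b)$ have mean zero, so
\begin{align*}
 e^z\sB(2z)&=\E\Bigl[e^{zab}\bigl(1+\tfrac z2(1-a)(1-b)\bigr)^2\Bigr]\\
 &=\E\Bigl[e^{zab}\bigl(1+z(1+ab)+z^2ab+\tfrac{z^2}4(1+a^2)(1+b^2)\bigr)\Bigr].
\end{align*}
The moment $\E a^n$ is $1/(n+1)$ for even $n$ and $0$ for odd $n$. Hence the
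coefficient of $z^n/n!$ is $1$ for $n=0$, and it is $(n+n(n-1))/n^2=1$ for odd
$n$. For even $n\ge2$ it is
\[
 \frac{1+n}{(n+1)^2}+\frac{n(n-1)}4\Bigl(\frac1{n-1}+\frac1{n+1}\Bigr)^2
 =1+\frac n{(n-1)(n+1)^2}.
\]
From now on $n$ runs over even integers. We have shown that
$\sB(2z)=1+e^{-z}\sum_{n\ge2}c_nz^n$, with $c_n$ as below, and therefore
\begin{equation}\label{eq:series}
 q(2z)=\tfrac98e^{-z}W(z),\qquad W(z)=\sum_{n\ge2}c_nz^{n-2}(n-z),\qquad
 c_n=\frac n{(n-1)(n+1)^2\,n!}.
\end{equation}
Here $c_2=\frac19$, $c_4=\frac1{450}$ and $c_{n-2}/c_n=(n-2)(n+1)^2/(n-3)$. In
particular $q(0)=\frac14$.

\emph{Step 2: monotonicity.}
For $z\ge0$ put $b_n=(n-1)c_nz^{n-2}$. Then
\[
 W'(z)=\sum_{n\ge4}n(n-2)c_nz^{n-3}-\sum_{n\ge2}b_n.
\]
For $n\ge4$ we have $b_{n-2}b_n=(n-1)(n-2)(n+1)^2c_n^2z^{2n-6}$, so
\[
 n(n-2)c_nz^{n-3}\le\sqrt{b_{n-2}b_n}\le\tfrac12(b_{n-2}+b_n).
\]
Summation gives $W'(z)\le-b_2/2=-\frac1{18}$.

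\emph{Step 3: the zero.}
At $z=2$ the term $n=2$ of $W$ vanishes, and the term $n=4$ equals
$\frac4{225}$. Each later term is the preceding one times
$4(n-3)/((n-4)(n+1)^2)$, which lies in $(0,\frac15)$. Hence
$0<W(2)<\frac1{45}$. By Step~2, $W(\frac52)<\frac1{45}-\frac1{36}<0$.
\end{proof}

\subsection{Closure of the plane estimate}

\begin{theorem}[The nonlinear error on the plane]\label{thm:plane}
The density $\Phi$ is admissible. For every lattice, every $t>0$ and every
periodic $f\in\mathcal U$ of mean zero,
\[
 |E_t^\infty(f)-\cQ_t(f)|\le C\|f\|_\infty N(f).
\]
\end{theorem}
\begin{proof}
Only (D4) remains to be checked. The dilation $y\mapsto\sqrt{1+\nu}\,y$ pulls
the metric $(1+v)g_0$ back to $(1+\nu)(1+v(\sqrt{1+\nu}\,\cdot))g_0$, and it
multiplies the Fisher matrix at the origin by $1+\nu$. Thus
\[
 \Phi\bigl(\nu+(1+\nu)v(\sqrt{1+\nu}\,\cdot)\bigr)=(1+\nu)\Phi(v).
\]
Differentiate twice at $v=0$. With $k'=k/\sqrt{1+\nu}$,
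Propositions~\ref{prop:response} and~\ref{prop:sign} give
\[
 \Phi_2(\nu)[\chi_k,\chi_{-k}]=(1+\nu)^{-1}\Phi_2(0)[\chi_{k'},\chi_{-k'}]
 =O(|k|^4)\qquad(k\to0).
\]
On the other hand, for linear $l$ we have
$e^{\pm isl}=1\pm isl-s^2l^2/2+O(s^3)$ in the norm $\|\cdot\|_*$. Since
$\Phi_2(\nu)$ is symmetric and $\Phi_2(\nu)[1,1]=0$,
\[
 \Phi_2(\nu)[e^{isl},e^{-isl}]
 =s^2\bigl(\Phi_2(\nu)[l,l]-\Phi_2(\nu)[1,l^2]\bigr)+O(s^3).
\]
The left side is $O(s^4)$, which proves (D4).

Finally, $f_x=\sum_k\widehat f_ke^{ik\cdot x}\chi_k$ converges absolutely, so
\[
 \frac92\int_{\T}\Phi_2(0)[f_x,f_x]\,dx
 =\frac{9A}2\sum_{k\ne0}|\widehat f_k|^2\,\Phi_2(0)[\chi_k,\chi_{-k}]=\cQ_1(f).
\]
Theorem~\ref{thm:gradient} and \eqref{eq:density} give the estimate at $t=1$,
and scaling gives it for all $t$.
\end{proof}

\section{Periodization and the compact theorem}\label{sec:compact}

\begin{lemma}[The winding error]\label{lem:compact}
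Let $0<t\le c\sigma^2$, and let $f\in\mathcal U$ be periodic with mean zero. Then
$\mathcal D(s)=E_t(g_{sf})-E_t^\infty(sf)$ satisfies $\mathcal D'(0)=0$ and
\[
 |\mathcal D^{(j)}(s)|\le C\omega_t\|f\|_\infty^{j-2}N(f)
 \qquad(|s|\le1,\ j=2,3,4).
\]
\end{lemma}
\begin{proof}
Scale to $t=1$, so that $\sigma$ exceeds a large absolute constant. Move the
source $x$ to the origin; the coefficient becomes $u=sf_x$. On the Voronoi cell
$\mathcal V$ of the origin, the torus kernel is $r+\widetilde r$, where
$r=r_1^u$ and $\widetilde r(\cdot,y)=\sum_{\ell\ne0}r(\cdot,y+\ell)$. For
$y\in\mathcal V$ we have $|y+\ell|\ge\max(|y|,|\ell|/2)$. The lattice has at most
$CR^2$ points in a disc of radius $R\ge1$, so
\begin{equation}\label{eq:tail}
 \sum_{\ell\ne0}e^{-\kappa_-|y+\ell|^2}
 \le e^{-(1-2\gamma)|y|^2/4}\sum_{\ell\ne0}e^{-\gamma|\ell|^2/16}
 \le Ce^{-c\sigma^2}e^{-(1-2\gamma)|y|^2/4}.
\end{equation}
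Interpolate between the two kernels by $r+\vartheta\widetilde r\ge r$, with
$0\le\vartheta\le1$. For $j\le4$, apply $\partial_\vartheta\partial_s^j$ to the
Fisher quotient of this kernel. The result consists of terms
\eqref{eq:quotient} with $n\le7$, in which one factor is $\widetilde r$ or a
derivative of it. By Theorem~\ref{thm:kernel} and \eqref{eq:tail}, each term is
at most
\[
 Ce^{-c\sigma^2}\|f_x\|_*^j\,e^{-(1-20\gamma)|y|^2/4},
\]
and $1-20\gamma>0$. Outside $\mathcal V$ we have $|y|\ge\sigma/2$, so the rest of
the differentiated plane integral is also $O(e^{-c\sigma^2}\|f_x\|_*^j)$. Hence,
with $h_1$ the torus tensor of $g_{sf}$,
\[
 \bigl|\partial_s^j\bigl(h_1(x)-H(sf_x)\bigr)\bigr|\le Ce^{-c\sigma^2}\|f_x\|_*^j
 \qquad(0\le j\le4).
\]
In particular both matrices lie within $\frac12$ of $I$. By
Corollary~\ref{cor:density} and the chain rule, the same bounds hold for the
difference of their volume elements.

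The dual lattice is $\mathcal L$ rotated by a right angle and multiplied by
$2\pi/A$. So $\|f\|_2^2\le(A/2\pi\sigma)^4N(f)$, and for $j\ge2$
Lemma~\ref{lem:local} gives
\[
 \int_{\T}\|f_x\|_*^j\,dx\le C\|f\|_\infty^{j-2}(1+A^4/\sigma^4)N(f).
\]
This proves the bound on $\mathcal D^{(j)}$. At $s=0$, the first variation of
either volume element is a fixed bounded linear functional applied to $f_x$.
Since $\int_{\T}f_x\,dx=0$, we get $\mathcal D'(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Since $E_t^\infty(0)=0$, Lemma~\ref{lem:compact} with $j=2$ gives
\[
 |E_t(g_f)-E_t(g_0)-E_t^\infty(f)|=|\mathcal D(1)-\mathcal D(0)|\le C\omega_tN(f).
\]
Combine this with Theorem~\ref{thm:plane}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The assertions about $q$ are in Proposition~\ref{prop:sign}. If
$t\Lambda^2\le\theta<\tau_*$, that proposition and Parseval's identity give
\[
 q(\theta)N(f)\le\cQ_t(f)\le\tfrac14N(f).
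\]
Let $c,C$ be the constants of Theorem~A, and choose $\eps_*<\eps_0$ with
$C\eps_*\le q(\theta)/4$. For fixed $A$, the quantity $\omega_t$ decreases in
$\sigma$ and tends to $0$ with $t$. So there is $t_*\le c\ell_0^2$ such that
$C\omega_t\le q(\theta)/4$ whenever $t<t_*$ and $\sigma\ge\ell_0$. The error in
Theorem~A is then at most $\frac12q(\theta)N(f)\le\frac18N(f)$, and both
inequalities follow. (By Theorem~\ref{thm:plane}, they also hold for
$E_t^\infty(f)$, without the restriction $t<t_*$.)

Now let $\theta\ge\tau_*$, and fix any flat torus. Take $f=\eta\cos(k\cdot x)$
with $0\ne k\in\mathcal L^\vee$, and put $t=\tau_*/|k|^2$. Then $\cQ_t(f)=0$, so
for large $|k|$ and small $\eta\ne0$,
\[
 \frac{|E_t(g_f)-E_t(g_0)|}{N(f)}\le C(|\eta|+\omega_t).
\]
The right side tends to zero as $\eta\to0$ and $|k|\to\infty$. This excludes every
positive lower constant. The Wiener norm of $f$ is $|\eta|$, so the same examples
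prove sharpness in the smaller class of \cite{CJ}.
\end{proof}

Because Theorem~\ref{thm:gradient} holds for any admissible density, it also
controls derivatives along rays. Let $\mathcal C(f)=\int K_{g_f}^2\,dA_{g_f}$ be
the curvature energy.

\begin{corollary}[Radial variations]\label{cor:radial}
Let $f$ have mean zero and $\eps=\|f\|_\infty\le\eps_0/2$. For $j=3,4$, $|s|\le1$
and $t>0$,
\[
 |\partial_s^jE_t^\infty(sf)|+|\partial_s^j\mathcal C(sf)|\le C\eps^{j-2}N(f).
\]
If $t\le c\sigma^2$, then also
$|\partial_s^jE_t(g_{sf})|\le C(1+\omega_t)\eps^{j-2}N(f)$.
\end{corollary}
\begin{proof}
Assume $f\ne0$ and $t=1$. For fixed $|s|\le1$ put
$\Psi(u)=\partial_s^j\Phi(su)=D^j\Phi(su)[u,\dots,u]$. Since
$\|u\|_*\le\|u\|_\infty$, Corollary~\ref{cor:density} gives (D1) for $\Psi$ with
an absolute bound. Conditions (D2)--(D4) are linear identities that hold for
each density $u\mapsto\Phi(su)$, so they survive differentiation in $s$. Also
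$\Psi_2(0)=\partial_s^j(s^2)\,\Phi_2(0)=0$. Theorem~\ref{thm:gradient}, applied to
$F=\eps_0f/(2\eps)$, gives $|\partial_s^jE_1^\infty(sF)|\le CN(F)$ for
$|s|\le1$. Rescaling $s$ gives the bound for $f$, and Lemma~\ref{lem:compact}
transfers it to the torus.

The conformal curvature formula gives
\[
 \mathcal C(sf)=\frac14\int_{\T}(1+sf)^{-3}
 \Bigl(s\Delta f-\frac{s^2|\nabla f|^2}{1+sf}\Bigr)^2dx.
\]
This is holomorphic in $s$ for $|s|\le1/(2\eps)$, and it is bounded there by
$C\eps^{-2}N(f)$ by Lemma~\ref{lem:local}. Cauchy's estimate finishes the proof.
\end{proof}

\section*{Computational checks and preparation}
No step of the proofs relies on machine computation. This paper was written by
an AI assistant (Claude, Anthropic) and has not been refereed.

\end{document}
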